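\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}

\title{Toric generalized K\"ahler structures\\ with large Poisson tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An invariant generalized K\"ahler structure of symplectic type on a compact toric manifold is described by a holomorphic Poisson tensor and a convex function on the moment polytope $\Delta$. We study the problem of prescribing its scalar curvature when the Poisson tensor is arbitrary. In real dimension 4, we show that a smooth function $A$ on $\Delta$ can be prescribed if and only if $(\Delta,A)$ is uniformly K-stable. In particular, a toric surface with an extremal K\"ahler metric carries an extremal generalized K\"ahler structure for every invariant Poisson tensor. This removes the smallness assumption from a theorem of Apostolov--Streets--Ustinovskiy. We then show that the criterion for prescribing $A$, although true for K\"ahler metrics in all dimensions, is false for generalized K\"ahler structures in every sufficiently large dimension.
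\end{abstract}

\section{Introduction}

The subject of this paper is the existence of generalized K\"ahler structures of prescribed scalar curvature, and in particular of extremal ones, on a compact symplectic toric manifold $(M,\omega,\mathbb{T})$ of real dimension $2m$ with moment polytope $\Delta$. We wish to understand what happens far from the K\"ahler case. The question grows out of three earlier developments.

(1) The first is the description of these structures on the polytope. L.~Boulanger \cite{Bou} extended the theory of Guillemin and Abreu \cite{Gui,Abr} to the \emph{anti-diagonal} structures, which are given by a convex function $\tau$ and an antisymmetric matrix $C$. He defined their scalar curvature $u_{GK}$ as a moment map, showed that an extremal toric K\"ahler metric deforms to extremal anti-diagonal structures, and proved a converse in dimension 4. On this class $u_{GK}$ is Abreu's expression in $\tau$, so the equation to be solved is the K\"ahler one. Y.~Wang \cite{Wan} found that a general invariant structure involves a second matrix $B$, which does change the equation. We use the theory in the form given by V.~Apostolov, J.~Streets and Y.~Ustinovskiy. The space $\cS_B(\Delta)$ of admissible potentials is defined in Section \ref{sec:potential}.

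\begin{thm}[\cite{Bou,Wan,ASU1,ASU2}]\label{thm:description}
Up to equivariant isomorphism, the $\mathbb{T}$-invariant generalized K\"ahler structures of symplectic type on $(M,\omega)$ are given by the triples $(\tau,C,B)$, where $C$ and $B$ are real antisymmetric matrices and $\tau\in\cS_B(\Delta)$. The holomorphic Poisson tensor is the invariant bivector with matrix $C+\sqrt{-1}B$, and the scalar curvature is
\begin{equation}\label{eq:scal}
u_{GK}(\tau)=-\sum_{i,j=1}^m\frac{\partial^2}{\partial x_i\partial x_j}\re\left(\Hess\tau+\sqrt{-1}B\right)^{-1}_{ij}.
\end{equation}
The structure is extremal if and only if $u_{GK}(\tau)$ is an affine function.
\end{thm}

The matrix $C$ will therefore play no role. Given $B$ and $A\in C^\infty(\Delta)$, the problem is to solve
\begin{equation}\label{eq:main}
u_{GK}(\tau)=A,\qquad \tau\in\cS_B(\Delta).
\end{equation}

(2) The second is the solution of this problem for $B=0$. Following S.~K.~Donaldson \cite{Don02}, put
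$$
\cL_A(f)=\int_{\partial\Delta}f\,d\sigma-\int_\Delta Af\,dx.
$$
Fix an interior point $o$, and call a continuous convex function $f$ on $\Delta$ \emph{normalized} if $f\geq f(o)=0$. The pair $(\Delta,A)$ is \emph{uniformly K-stable} if $\cL_A$ vanishes on affine functions and there is $\delta>0$ such that
\begin{equation}\label{eq:stable}
\cL_A(f)\geq\delta\int_{\partial\Delta}f\,d\sigma\quad\text{for all normalized } f.
\end{equation}
Exactly one affine function $A=A_\Delta$ satisfies the first requirement. After the work of Donaldson \cite{Don09} and Chen--Li--Sheng \cite{CLS18} on surfaces, the estimates of X.~Chen and J.~Cheng led to the following result.

\begin{thm}[\cite{CLS14,CC,He,LLS}]\label{thm:kahler}
For $B=0$ and any $m$, problem \eqref{eq:main} has a solution if and only if $(\Delta,A)$ is uniformly K-stable.
\end{thm}

(3) The third is a partial extension to $B\neq0$ in the extremal case.

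\begin{thm}[\cite{ASU2}]\label{thm:ASU}
Let $A=A_\Delta$. If \eqref{eq:main} has a solution for some $B$, then $(\Delta,A)$ is uniformly K-stable. If $(\Delta,A)$ is uniformly K-stable, then for each $B$ there is $\varepsilon>0$ such that \eqref{eq:main} has a solution for the matrices $tB$ with $|t|<\varepsilon$.
\end{thm}

The existence statement comes from the implicit function theorem. The later existence results for $B\neq0$ known to us \cite{APS,HS} are also perturbative, and \cite{APS} explicitly leaves large Poisson tensors aside. Our first result settles the problem in real dimension 4.

\begin{thm}[cf. Theorem \ref{thm:surface}]\label{thm:A}
Let $m=2$, let $B$ be any antisymmetric matrix and let $A\in C^\infty(\Delta)$. Then \eqref{eq:main} has a solution if and only if $(\Delta,A)$ is uniformly K-stable. The solution is unique up to an affine function.
\end{thm}

\begin{cor}[cf. Corollary \ref{cor:extremal}]
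If a compact symplectic toric 4-manifold has an extremal toric K\"ahler metric, then it has an extremal toric generalized K\"ahler structure for every pair $(C,B)$, however large.
\end{cor}

The proof rewrites \eqref{eq:main} as a system for the K\"ahler metric with symplectic potential $\tau$. This system differs from the one studied by Chen and Cheng \cite{CC} by a nonlinear term in the volume equation. The new term turns out to be bounded, and it has the concavity which their gradient estimate requires.

Theorems \ref{thm:kahler} and \ref{thm:A} suggest that the same criterion holds for all $m$ and all $B$. Our second result shows that it does not.

\begin{thm}[cf. Theorem \ref{thm:counter}]\label{thm:B}
For every sufficiently large $m$, there exist a Delzant polytope $\Delta\subset\R^m$, a function $A\in C^\infty(\Delta)$ and an antisymmetric matrix $B$ of rank 2 such that $(\Delta,A)$ is uniformly K-stable and \eqref{eq:main} has no solution.
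\end{thm}

In this example $A$ is the scalar curvature of a toric K\"ahler metric, by Theorem \ref{thm:kahler}. For the matrix $B$ there is a unique weak solution, but it is affine along a segment in a face of $\Delta$, so it does not compactify. A comparable contrast between low and high dimensions, for a different variational problem, was found by N.~Le and O.~Savin \cite{LS}.

We do not obtain an affine $A$ in Theorem \ref{thm:B}. Thus, for $m\geq3$ and large $B$, we leave open whether uniform K-stability of $(\Delta,A_\Delta)$ implies the existence of an \emph{extremal} structure. Theorem \ref{thm:B} does show that in high dimension this cannot be deduced from an existence theorem for arbitrary $A$, as it can for K\"ahler metrics and for surfaces.

\section{Toric generalized K\"ahler structures}

In this section, we fix notation and collect the facts which hold in every dimension. For smooth solutions they are known \cite{Don02,CLS14,ASU2}. We include proofs because we need them for a larger class of potentials.

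\subsection{The symplectic potential}\label{sec:potential}

Write $\Delta=\{x\in\R^m \mid L_j(x)\geq0,\ 1\leq j\leq d\}$, where the $dL_j$ are the primitive normals. The measure $d\sigma$ is defined on the facet $\{L_j=0\}$ by $d\sigma\wedge dL_j=\pm dx$. Put
$$
\tau_\Delta=\sum_j L_j\log L_j .
$$
We omit the customary factor $\frac12$. This doubles $(\tau,C,B)$ and halves $u_{GK}$, and has no effect on the statements. For fixed $B$, we write
$$
W_\tau=\Hess\tau+\sqrt{-1}B,\qquad X_\tau=\re W_\tau^{-1},\qquad \langle X,Y\rangle=\tr(XY).
$$

\begin{defn}
A function $\tau$ is \textbf{admissible at} $p\in\Delta$ if $\tau-\tau_\Delta$ is smooth near $p$ and the restriction of $W_\tau$ to the open face containing $p$ is positive definite at $p$. Here $\mathring\Delta$ counts as a face. The space $\cS_B(\Delta)$ consists of the functions which are admissible at every point.
\end{defn}

This is the space of \cite[Lemma 6.3]{ASU2}. It is contained in $\cS_0(\Delta)$, and it contains $\tau_\Delta+\kappa|x|^2$ for large $\kappa$.

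\begin{lemma}\label{lem:local}
Suppose that $\tau-\tau_\Delta$ is smooth near $p$. Then $\tau$ is admissible at $p$ if and only if $W_\tau\geq c\Hess\tau_\Delta$ near $p$ for some $c>0$. In that case $X_\tau$ and $u_{GK}(\tau)$ are smooth near $p$, and $\det W_\tau\prod_jL_j$ is smooth and positive near $p$. If $f\in C^\infty(\Delta)$ is supported in the set where $\tau$ is admissible, then
\begin{equation}\label{eq:ibp}
\int_\Delta\langle X_\tau,\Hess f\rangle\,dx=\int_{\partial\Delta}f\,d\sigma-\int_\Delta u_{GK}(\tau)f\,dx .
\end{equation}
\end{lemma}

\begin{proof}
Choose affine coordinates in which the $L_j$ vanishing at $p$ are $x_1,\dots,x_l$. Then $W_\tau=\Xi^{-1}+R$, where $\Xi=\mathrm{diag}(x_1,\dots,x_l,1,\dots,1)$ and $R$ is smooth. The matrix $\Xi^{1/2}W_\tau\Xi^{1/2}$ is continuous. Its value at $p$ is the direct sum of the identity and the restriction of $W_\tau$ to the face. The same holds for $\Hess\tau_\Delta$, and the first claim follows.

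If $\tau$ is admissible at $p$, then $\det(I+\Xi R)=x_1\cdots x_l\det W_\tau$ is smooth and positive, and $W_\tau^{-1}=(I+\Xi R)^{-1}\Xi$ is smooth. For $j\leq l$, the $j$-th column of $W_\tau^{-1}$ is divisible by $x_j$ and its diagonal entry is $x_j+O(x_j^2)$. Thus $(X_\tau)_{ij}=0$ and $\sum_i\partial_i(X_\tau)_{ij}=1$ on $\{x_j=0\}$. Stokes' theorem gives \eqref{eq:ibp}.
\end{proof}

\subsection{Stability and weak solutions}

\begin{defn}
A \textbf{weak solution} of \eqref{eq:main} is a function $\tau\in C^0(\Delta)\cap C^\infty(\mathring\Delta)$ with $W_\tau>0$ on $\mathring\Delta$, such that
\begin{itemize}
\item[(W1)] $\Hess\tau\leq K\Hess\tau_\Delta$ for some constant $K$, and $\langle X_\tau,\Hess\tau_\Delta\rangle$ is integrable;
\item[(W2)] $\int_\Delta\langle X_\tau,\Hess f\rangle\,dx=\cL_A(f)$ for all $f\in C^\infty(\Delta)$.
\end{itemize}
\end{defn}

By Lemma \ref{lem:local}, every solution is a weak solution.

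\begin{prop}\label{prop:weak}
Let $\tau$ be a weak solution of \eqref{eq:main}.
\begin{itemize}
\item[(i)] For every continuous convex function $f$ on $\Delta$, we have $\cL_A(f)\geq\int_{\mathring\Delta}\langle X_\tau,\Hess f\rangle$, where $\Hess f$ is regarded as a measure. Equality holds if $f$ is a weak solution.
\item[(ii)] The pair $(\Delta,A)$ is uniformly K-stable.
\item[(iii)] Any other weak solution differs from $\tau$ by an affine function.
\end{itemize}
\end{prop}

\begin{proof}
Take $o$ as the origin.

(i) By dilating and mollifying, we approximate $f$ uniformly by convex functions in $C^\infty(\Delta)$. Their Hessians converge weakly on $\mathring\Delta$, so (W2) gives the inequality. If $f$ is a weak solution, put $f_\eta(x)=f((1-\eta)x)$. Since $L_j((1-\eta)x)\geq(1-\eta)L_j(x)$ and $\Hess\tau_\Delta=\sum dL_j^2/L_j$, we have $0\leq\Hess f_\eta\leq K\Hess\tau_\Delta$. Equality follows by dominated convergence as $\eta\to0$.

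(ii) By (W2), $\cL_A$ vanishes on affine functions. A normalized function is nondecreasing along rays from $o$, so
\begin{equation}\label{eq:collar}
\int_{\Delta\setminus(1-\eta)\Delta}f\,dx\leq K\eta\int_{\partial\Delta}f\,d\sigma,\qquad 0<\eta\leq1 .
\end{equation}
By convexity, a bound on $\int_{\partial\Delta}f\,d\sigma$ therefore bounds $f$ on compact subsets of $\mathring\Delta$. If \eqref{eq:stable} fails, there are normalized $f_n$ with $\int_{\partial\Delta}f_n\,d\sigma=1$ and $\cL_A(f_n)\to0$. A subsequence converges locally uniformly on $\mathring\Delta$, and also in $L^1(\Delta)$ by \eqref{eq:collar}. By (i) the limit is affine, hence zero. Then $\cL_A(f_n)\to1$, a contradiction.

(iii) If $\tau'$ is another weak solution, then (i) gives
$$
0=\int_\Delta\langle X_\tau-X_{\tau'},\Hess(\tau-\tau')\rangle\,dx=\int_\Delta\left(2m-\tr W_\tau^{-1}W_{\tau'}-\tr W_{\tau'}^{-1}W_\tau\right)dx.
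$$
The last integrand is negative wherever $W_\tau\neq W_{\tau'}$.
\end{proof}

\section{The 4-dimensional case}

In this section, $m=2$ and $B=\bigl(\begin{smallmatrix}0&b\\-b&0\end{smallmatrix}\bigr)$. We first rewrite \eqref{eq:main} as a system on $M$. We then derive a priori estimates, following the scheme of Chen and Cheng \cite{CC}, and conclude by the continuity method.

\subsection{A system for the underlying K\"ahler metric}

For $\tau\in\cS_B(\Delta)$, put
$$
w=\frac1{\det W_\tau}=\frac1{\det\Hess\tau-b^2}.
$$
This function is smooth on $\Delta$ and vanishes on $\partial\Delta$. We have $X_\tau=wU$, where $U$ is the cofactor matrix of $\Hess\tau$. The matrix $U$ is divergence free and equals $(b^2+w^{-1})(\tau^{ij})$, where $(\tau^{ij})=(\Hess\tau)^{-1}$. Hence, with repeated indices summed,
\begin{gather}
u_{GK}(\tau)=-U^{ij}w_{ij}=-\partial_i\left(\tau^{ij}\partial_j(\log w+b^2w)\right),\label{eq:divform}\\
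\langle X_\tau,\Hess\tau\rangle=2+2b^2w .\label{eq:trace}
\end{gather}

Recall the complex description of toric K\"ahler metrics \cite{Gui,Abr,Don02}. View $M$ as a complex toric surface, and put $\xi_j=\log|z_j|^2$ on the open orbit. For $\tau\in\cS_0(\Delta)$, the Legendre transform $\phi$ of $\tau$, a function of $\xi=\nabla\tau$, is a potential for a K\"ahler form on $M$. Let $\phi_0$ and $\omega_0$ correspond to $\tau_\Delta$. Then $\tau\mapsto\varphi=\phi-\phi_0$ is a bijection onto the smooth invariant functions with $\omega_\varphi=\omega_0+\sqrt{-1}\partial\bar\partial\varphi>0$, and $\sup|\varphi|=\sup|\tau-\tau_\Delta|$. The moment map $\mu_\varphi=\nabla\phi$ pushes $\omega_\varphi^2$ forward to a fixed multiple of $dx$. On invariant functions, the Laplacian $\Box=\tr_{\omega_\varphi}\sqrt{-1}\partial\bar\partial$ is $\partial_i(\tau^{ij}\partial_j\,\cdot)$.

The function $h=\det\Hess\phi_0$ is smooth on $M$. In each affine toric chart it is the product of a positive smooth function and the squared moduli of the two coordinates. On the open orbit,
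$$
\log h\geq-K(1+|\xi|),\qquad \Ric(\omega_0)=-\sqrt{-1}\partial\bar\partial\log h .
$$
Define $G$ by $\omega_\varphi^2=e^G\omega_0^2$, so that $he^G=1/\det\Hess\tau$. Then $\tau\in\cS_B(\Delta)$ if and only if $b^2he^G<1$ on $M$, and in that case $w=he^G/(1-b^2he^G)$. We introduce the smooth function on $M$
\begin{equation}\label{eq:F}
F=\log w+b^2w-\log h=G+b^2w+\log(1+b^2w).
\end{equation}

\begin{lemma}\label{lem:system}
Equation \eqref{eq:main} is equivalent to
\begin{equation}\label{eq:system}
\Box F=\tr_{\omega_\varphi}\Ric(\omega_0)-A(\mu_\varphi).
\end{equation}
Moreover, $G(z)=\cG(F(z),z)$ for a smooth function $\cG$ on $\R\times M$ which is independent of $\tau$ and satisfies
$$
\cG_F=(1+b^2w)^{-2},\qquad \cG_{FF}\leq0 .
$$
\end{lemma}

\begin{proof}
The first claim is \eqref{eq:divform}. For the second, the relation $we^{b^2w}=he^F$ defines $w\geq0$ as a smooth function of $(F,z)$, nondecreasing in $F$, and \eqref{eq:F} then defines $\cG$. Differentiating, we find $w_F=w/(1+b^2w)$ and the stated value of $\cG_F$, which is nonincreasing in $F$.
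\end{proof}

\subsection{Uniform estimates}

In this subsection and the next, $\tau$ is a normalized solution of \eqref{eq:main}, and \eqref{eq:stable} holds. The letters $K$ and $c$ denote positive constants which depend only on $\Delta$, $b$, $\delta$ and $\|A\|_{C^1}$, and may change from line to line. The first part of the next lemma is Donaldson's determinant estimate \cite{Don05}. The second compares $\tau$ with a truncation of itself, an idea also used in \cite{Don08}.

\begin{lemma}\label{lem:exp}
We have $w\leq K$ and $\int_\Delta e^{c|\nabla\tau|}dx\leq K$.
\end{lemma}

\begin{proof}
Choose $\eta>0$ with $\eta|x|^2\leq\frac12$ on $\Delta$. The function $\log w+\frac\eta2|x|^2$ has an interior maximum, at which
$$
w^{-1}\Hess w\leq\eta^2x\otimes x-\eta I\leq-\tfrac\eta2I.
$$
Contracting with $U$, and using \eqref{eq:divform} and $\tr U\geq2w^{-1/2}$, we get $\eta\sqrt w\leq A$ at that point. Thus $w\leq K$ everywhere.

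By Proposition \ref{prop:weak}(i) and \eqref{eq:trace}, $\cL_A(\tau)\leq K$. Hence $\int_{\partial\Delta}\tau\,d\sigma\leq K$, and $\tau$ is under control on compact subsets of $\mathring\Delta$.

Fix a unit vector $e$ which is parallel to no edge, and let $d(x)$ be the distance from $x\in\mathring\Delta$ to $\partial\Delta$ in the direction $e$. Let $\varepsilon>0$. If $d(x)\geq\varepsilon$, then $L_j(x+\frac\varepsilon2e)\geq\frac\varepsilon2|dL_j(e)|$ for all $j$. By convexity,
$$
\partial_e\tau(x)\leq\tfrac2\varepsilon\,\tau\left(x+\tfrac\varepsilon2e\right)<t_\varepsilon
$$
for a controlled constant $t_\varepsilon$. For $t\geq t_\varepsilon$, put
$$
\tau_t(x)=\min\{\tau(x-se)+ts \mid s\geq0,\ x-se\in\Delta\},\qquad I(t)=\int_\Delta(\partial_e\tau-t)_+\,dx .
$$
The function $\tau_t$ is convex and lower semicontinuous on a polygon, hence continuous. On each chord parallel to $e$, the difference $\tau-\tau_t$ is the primitive of $(\partial_e\tau-t)_+$ which vanishes at the initial point. Therefore
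$$
\int_{\partial\Delta}(\tau-\tau_t)\,d\sigma\geq cI(t),\qquad \int_\Delta(\tau-\tau_t)\,dx=\int_\Delta d\cdot(\partial_e\tau-t)_+\,dx\leq\varepsilon I(t).
$$
We fix $\varepsilon$ so small that $\cL_A(\tau-\tau_t)\geq\frac c2I(t)$. On the other hand, $\tau_t=\tau$ on the open set $\{\partial_e\tau<t\}$, so Proposition \ref{prop:weak}(i) and \eqref{eq:trace} give
$$
\cL_A(\tau-\tau_t)\leq\int_{\{\partial_e\tau\geq t\}}(2+2b^2w)\,dx\leq K\,\mathrm{vol}\{\partial_e\tau\geq t\}.
$$
It follows that $I(t_\varepsilon)\leq K$ and that $I\leq-KI'$ almost everywhere on $[t_\varepsilon,\infty)$. So $I$ decays exponentially, and $\int_\Delta e^{c\,\partial_e\tau}dx\leq K$. We apply this to $\pm e_1,\pm e_2$ for two independent vectors $e_1,e_2$.
\end{proof}

By Morrey's inequality, $|\tau|\leq K$. Also $G\leq\log w-\log h\leq K(1+|\xi|)$. Together with \eqref{eq:F}, this gives
\begin{equation}\label{eq:first}
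|\varphi|\leq K,\qquad|F-G|\leq K,\qquad\int_Me^{(1+c)G}\omega_0^2\leq K .
\end{equation}
We now construct barriers from an auxiliary Monge--Amp\`ere equation, as in \cite{CC,GPT}.

\begin{lemma}\label{lem:barrier}
Let $\rho\geq1$ be a smooth function on $M$ such that $\rho^2e^G$ is bounded by $K$ in $L^q(\omega_0^2)$, for a controlled $q>1$. Then there is a smooth function $\theta$ with $|\theta|\leq K$ and $\Box\theta\geq\rho-K$.
\end{lemma}

\begin{proof}
By Yau's theorem \cite{Yau}, there is a K\"ahler potential $\psi$ with $\sup\psi=0$ and $\omega_\psi^2=a\rho^2e^G\omega_0^2$, where the normalizing constant satisfies $c\leq a\leq1$. The density is bounded in $L^q$, so Ko\l odziej's estimate \cite{Kol} gives $|\psi|\leq K$. By the arithmetic--geometric mean inequality,
$$
\Box(\psi-\varphi)=\tr_{\omega_\varphi}\omega_\psi-2\geq2\sqrt a\,\rho-2.
$$
Take $\theta=(\psi-\varphi)/(2\sqrt a)$.
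\end{proof}

Put $T=\tr_{\omega_\varphi}\omega_0$. Then $\Box\varphi=2-T$, $T\geq2e^{-G/2}$, and $|\Box F|\leq K(1+T)$ by \eqref{eq:system}.

\begin{prop}\label{prop:C0}
We have $|F|+|G|\leq K$.
\end{prop}

\begin{proof}
For a small controlled $\varepsilon>0$, \eqref{eq:first} allows us to apply Lemma \ref{lem:barrier} to $\rho=1+e^{\varepsilon G}$. Let $\kappa$ be a large controlled constant. At a maximum of $F+\theta-\kappa\varphi$ we get $0\geq\rho-K$, so $G\leq K$ there. At a minimum of $F+\kappa\varphi$ we get $0\leq K-T$, so $G\geq-K$ there. Since $\theta$, $\varphi$ and $F-G$ are bounded, the claim follows.
\end{proof}

\subsection{Second order estimates}

Norms are now taken with respect to $\omega_\varphi$, and $|\nabla f|$ denotes the norm of $\partial f$. Put
$$
E=|\nabla F|^2,\qquad S=\tr_{\omega_0}\omega_\varphi=e^GT .
$$
By Proposition \ref{prop:C0}, $S$ and $T$ are comparable and $T\geq c$. Differentiating $G=\cG(F,z)$ gives
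\begin{equation}\label{eq:dG}
G_i=\cG_FF_i+O(\sqrt T),\qquad G_{i\bar j}=\cG_FF_{i\bar j}+\cG_{FF}F_iF_{\bar j}+O(\sqrt{ET}+T).
\end{equation}
Let $\Gamma$ be the norm of the $\omega_0$-covariant derivative $\varphi_{i\bar jk}$, and let $\Box_0$ be the Laplacian of $\omega_0$. The standard Aubin--Yau inequalities \cite{Yau} give
\begin{equation}\label{eq:yau}
\Box S\geq\Box_0G+T^{-1}\Gamma^2-KT^2,\qquad\Box\log S\geq S^{-1}\Box_0G-KT .
\end{equation}

\begin{lemma}\label{lem:Lp}
For every $p\geq1$, we have $\int_MT^p\omega_\varphi^2\leq K_p$.
\end{lemma}

\begin{proof}
Choose controlled constants $\kappa_0,\kappa_1$ such that $\Theta_0=F^2-\kappa_0\varphi+\kappa_1$ is nonnegative and
$$
\Box\Theta_0\geq2E+T-K\geq c(|\nabla G|^2+T)-K.
$$
The second inequality uses \eqref{eq:dG}. For large $\kappa$, the function $\Theta=e^{\kappa\Theta_0}\geq1$ satisfies
\begin{align}
\Box\Theta-|\nabla G||\nabla\Theta|&=\kappa\Theta\left(\Box\Theta_0+\kappa|\nabla\Theta_0|^2-|\nabla G||\nabla\Theta_0|\right)\notag\\
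&\geq\tfrac12c\kappa(|\nabla G|^2+T)-K_\kappa .\label{eq:Theta}
\end{align}
Put $Q=\log S+\Theta$. We integrate by parts with respect to $\omega_0$ and use $|\alpha|^2_{\omega_0}\leq S|\alpha|^2$ for covectors $\alpha$:
\begin{align*}
\int_Me^{pQ}S^{-1}\Box_0G\,\omega_\varphi^2&=\int_Me^{(p-1)Q+\Theta+G}\,\Box_0G\,\omega_0^2\\
&\geq-\int_Me^{pQ}|\nabla G|\left(p|\nabla Q|+|\nabla\Theta|+|\nabla G|\right)\omega_\varphi^2 .
\end{align*}
Combining this with \eqref{eq:yau} and \eqref{eq:Theta}, we find
\begin{align*}
0&=\int_Me^{pQ}\left(\Box Q+p|\nabla Q|^2\right)\omega_\varphi^2\\
&\geq\int_Me^{pQ}\left[\left(\tfrac12c\kappa-\tfrac p4-1\right)|\nabla G|^2+\left(\tfrac12c\kappa-K\right)T-K_\kappa\right]\omega_\varphi^2 .
\end{align*}
We choose $\kappa$ large in terms of $p$. Since $e^Q$ is then comparable to $T$, we obtain $\int T^{p+1}\omega_\varphi^2\leq K_p\int T^p\omega_\varphi^2$. H\"older's inequality concludes the proof.
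\end{proof}

For $b=0$, Chen and Cheng estimate $e^{F/2}E$. We use the weight $e^{G/2}$ instead, and the concavity of $\cG$ gives the additional term a favourable sign.

\begin{prop}\label{prop:C2}
We have $E+T\leq K$. Moreover, every $C^k$ norm of $\varphi$ is bounded in terms of $\Delta$, $b$, $\delta$ and the derivatives of $A$.
\end{prop}

\begin{proof}
Put $\chi=\frac12G+\varepsilon F^2$, with $0<\varepsilon\leq1$ to be chosen. In an $\omega_\varphi$-unitary frame, Bochner's formula gives
\begin{align*}
e^{-\chi}\Box(e^\chi E)={}&|F_{ij}+\chi_iF_j|^2+|F_{i\bar j}|^2+2\re(\chi_{\bar i}F_jF_{i\bar j})+R_{i\bar j}F_{\bar i}F_j\\
&+E\,\Box\chi+2\re\left((\Box F)_iF_{\bar i}\right),
\end{align*}
where $R_{i\bar j}=\Ric(\omega_0)_{i\bar j}-G_{i\bar j}$ is the Ricci tensor of $\omega_\varphi$. By \eqref{eq:dG} and $|\Box F|\leq KT$,
\begin{align*}
2\chi_{\bar i}&=(\cG_F+4\varepsilon F)F_{\bar i}+O(\sqrt T),\\
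R_{i\bar j}&=-\cG_FF_{i\bar j}-\cG_{FF}F_iF_{\bar j}+O(\sqrt{ET}+T),\\
\Box\chi&=\left(\tfrac12\cG_{FF}+2\varepsilon\right)E+O(\sqrt{ET}+T).
\end{align*}
Since $|\nabla\mu_\varphi|^2\leq KS$, differentiating \eqref{eq:system} gives $|\nabla\Box F|\leq K(T^{3/2}+T\Gamma)$. The two terms $\cG_FF_{i\bar j}F_{\bar i}F_j$ cancel, and we are left with
\begin{align*}
e^{-\chi}\Box(e^\chi E)\geq{}&|F_{i\bar j}|^2-K(\varepsilon E+\sqrt{ET})|F_{i\bar j}|+\left(2\varepsilon-\tfrac12\cG_{FF}\right)E^2\\
&-KE(\sqrt{ET}+T)-K\sqrt E\,(T^{3/2}+T\Gamma).
\end{align*}
Here $K$ is independent of $\varepsilon$, and $\cG_{FF}\leq0$. We fix $\varepsilon$ small and apply Young's inequality to get
$$
\Box(e^\chi E)\geq c|F_{i\bar j}|^2+cE^2-KT^2-K\sqrt E\,T\Gamma .
$$
By \eqref{eq:dG} and \eqref{eq:yau}, we also have $\Box S\geq T^{-1}\Gamma^2-KT(|F_{i\bar j}|+E+T)$. Since $K\sqrt E\,T\Gamma\leq T^{-1}\Gamma^2+K^2ET^3$, the function $v=e^\chi E+S$ satisfies
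$$
\Box v\geq cE^2-KT^6 .
$$
By Lemma \ref{lem:Lp}, we may apply Lemma \ref{lem:barrier} to $\rho=1+T^6$. For large $\kappa$, at a maximum of $v+\kappa\theta$ we have $cE^2+T^6\leq K$. Hence $v\leq K$ everywhere.

Now $\omega_\varphi$ is uniformly equivalent to $\omega_0$, and $F$ and $G$ are uniformly Lipschitz. A solution of the complex Monge--Amp\`ere equation with bounded Laplacian and positive H\"older continuous density satisfies a $C^{2,\alpha}$ estimate \cite{YuW}. Schauder estimates, applied alternately to \eqref{eq:system} and to the derivatives of $\omega_\varphi^2=e^{\cG(F,z)}\omega_0^2$, bound all higher derivatives.
\end{proof}

\subsection{Existence}

\begin{thm}\label{thm:surface}
Let $\Delta$ be a Delzant polygon, $b\in\R$ and $A\in C^\infty(\Delta)$. Then \eqref{eq:main} has a solution if and only if $(\Delta,A)$ is uniformly K-stable. The solution is unique up to an affine function.
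\end{thm}

\begin{proof}
Necessity and uniqueness follow from Proposition \ref{prop:weak}. Suppose that $(\Delta,A)$ is uniformly K-stable. Pick $\tau_0\in\cS_B(\Delta)$ and put
$$
A_t=(1-t)u_{GK}(\tau_0)+tA,\qquad0\leq t\leq1.
$$
By Proposition \ref{prop:weak}(ii) and linearity, the pairs $(\Delta,A_t)$ are uniformly K-stable with a common $\delta$. Let $J$ be the set of $t$ for which $u_{GK}(\tau)=A_t$ has a solution in $\cS_B(\Delta)$. It contains $0$.

By Proposition \ref{prop:C2}, any sequence of normalized solutions has a subsequence whose K\"ahler potentials converge smoothly to a K\"ahler potential. The condition $b^2he^G<1$ holds in the limit, because $b^2he^G=b^2w/(1+b^2w)$ and $w\leq K$. Thus $J$ is closed.

To see that $J$ is open, consider the invariant $C^{4,\alpha}$ K\"ahler potentials with $b^2he^G<1$, and on them the smooth map
$$
\Phi_t(\varphi)=\tr_{\omega_\varphi}\Ric(\omega_0)-\Box F-A_t(\mu_\varphi)=(u_{GK}(\tau)-A_t)\circ\mu_\varphi .
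$$
By Lemma \ref{lem:system}, its linearization $P$ is elliptic with leading part $-(1+b^2w)^2\Box^2$. A variation $f$ of $\varphi$ corresponds to the variation $-f$ of $\tau$. At a zero of $\Phi_t$, differentiating \eqref{eq:ibp} therefore gives
$$
\int_\Delta(Pf)f'\,dx=-\int_\Delta\tr\left(W_\tau^{-1}\Hess f\;W_\tau^{-1}\Hess f'\right)dx .
$$
So $P$ is self-adjoint on invariant functions, and its kernel consists of the affine functions of $\mu_\varphi$. For $t'$ near $t$, the implicit function theorem gives a solution of $\Phi_{t'}(\varphi)=\ell(\mu_\varphi)$ with $\ell$ affine, and this solution is smooth by elliptic regularity. Both $\cL_{A_{t'}+\ell}$ and $\cL_{A_{t'}}$ vanish on affine functions, so $\ell=0$. Hence $J=[0,1]$.
\end{proof}

Taking $A=A_\Delta$ and using Theorem \ref{thm:description}, we obtain

\begin{cor}\label{cor:extremal}
For a compact symplectic toric manifold of dimension 4, the following statements are equivalent.
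\begin{itemize}
\item[(1)] It has an extremal toric K\"ahler metric.
\item[(2)] It has an extremal toric generalized K\"ahler structure of symplectic type for some pair $(C,B)$.
\item[(3)] It has one for every pair $(C,B)$.
\item[(4)] The pair $(\Delta,A_\Delta)$ is uniformly K-stable.
\end{itemize}
\end{cor}

For instance, $\mathbb{C}P^2$ and $\mathbb{C}P^1\times\mathbb{C}P^1$ carry structures of constant scalar curvature for every toric Poisson tensor.

\section{Failure of compactification in high dimension}

In this section, we construct a weak solution of \eqref{eq:main}, with $A$ smooth, which does not belong to $\cS_B(\Delta)$. The polytope fibres over a rectangle with coordinates $(x,y)$. Along the edge $x=0$ the potential behaves like $\kappa x\log x+xg(y)$, so it loses its strict convexity in $y$. We first find the profile $g$ and then complete it at the corners.

\subsection{The profile}

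For $\lambda>1$, put $r(y)=(1-y^2)(\lambda^2-y^2)$.

\begin{lemma}\label{lem:ode}
For every large integer $k$, there exist $\lambda>1$, positive numbers $\kappa,b,\alpha$ and a smooth function $g$ on $(-1,1)$ with the following properties, where $D=\kappa g''-(g')^2-b^2$.
\begin{itemize}
\item[(i)] The function $g_1=g+\alpha\log(1-y^2)$ extends smoothly to $[-1,1]$, and $(1-y^2)^2D$ is positive on $[-1,1]$. In particular, $\kappa>\alpha$.
\item[(ii)] The function $n=r/D$ satisfies
\begin{equation}\label{eq:ode}
\kappa n''-2kg'n'+k(k-1)g''n=k(k+1)\,r .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Multiplying $(\kappa,g,b)$ by a positive constant divides the left side of \eqref{eq:ode} by that constant. So it is enough to obtain any positive multiple of $r$ on the right side. Put $\nu=1/k$, $\kappa=k^2$, $b=k\beta$, $\phi=g'$ and $N=k^2n$. We look for a solution on $[0,1)$ of
\begin{gather}
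N''-2\nu\phi N'+(1-\nu)(\beta^2+\nu^2\phi^2)N-r=0,\label{eq:N}\\
\phi'-\beta^2-\nu^2\phi^2-r/N=0,\label{eq:phi}\\
N'(0)=0,\qquad\phi(0)=0.\label{eq:even}
\end{gather}
Equation \eqref{eq:phi} says that $n=r/D$, and \eqref{eq:N} then makes the left side of \eqref{eq:ode} equal to $(2-\nu)r$. Write $s=1-y$. We require that $N=s^3a$ and $\phi=\psi/s$, where $a$ and $\psi$ are analytic on $[0,1]$, $a>0$ and $\psi(1)>0$. By \eqref{eq:even}, such a solution extends to $(-1,1)$ with $N$ even and $\phi$ odd. It gives (i) with $\alpha=\psi(1)$. The inequality $\kappa>\alpha$ follows because $(1-y^2)^2D$ equals $4\alpha(\kappa-\alpha)$ at $y=1$.

\emph{The case $\nu=0$.} The solution of \eqref{eq:N} which vanishes to third order at $y=1$ is
\begin{equation}\label{eq:N0}
N(y)=\frac1\beta\int_y^1\sin\beta(z-y)\,r(z)\,dz=-\frac1{\beta^2}\int_y^1\left(1-\cos\beta(z-y)\right)r'(z)\,dz .
\end{equation}
It is positive on $[0,1)$, because $r'<0$ on $(0,1]$. We have $r=r_1s+r_2s^2+\cdots$ with $r_1=2(\lambda^2-1)$ and $r_2=5-\lambda^2$. Hence $N=\frac{r_1}6s^3+\frac{r_2}{12}s^4+\cdots$, so $a>0$ on $[0,1]$ and
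$$
\frac rN=\frac6{s^2}+\frac{3r_2}{r_1s}+O(1).
$$
Equation \eqref{eq:phi} has a solution of the required form exactly when the coefficient $3r_2/r_1$ vanishes, and then $\psi(1)=6$. This coefficient does not depend on $\beta$, and has a simple zero at $\lambda=\sqrt5$. For this value of $\lambda$,
$$
N'(0)=-\int_0^1r(z)\cos\beta z\,dz=-\frac{24}{\beta^5}\left(\sin\beta-\left(\beta+\tfrac13\beta^3\right)\cos\beta\right).
$$
The last factor changes sign on $(\pi,\frac32\pi)$. At a zero $\beta_0$ in this interval, its derivative is $\left((\beta_0+\frac13\beta_0^3)^2-\beta_0^2\right)\cos\beta_0\neq0$. We thus have a solution for $\nu=0$, with $(\lambda,\beta)=(\sqrt5,\beta_0)$.

\emph{Small $\nu$.} Let $\Omega\subset\mathbb{C}$ be a bounded convex neighbourhood of $[0,1]$, invariant under conjugation, on whose closure this function $a$ has no zero. Let $\cA^j$ be the Banach space of holomorphic functions on $\Omega$ which are real on the real axis and have bounded derivatives up to order $j$. Multiply \eqref{eq:N} by $s^{-1}$ and \eqref{eq:phi} by $s^2$. The left sides of \eqref{eq:N}--\eqref{eq:even} then define a smooth map, depending smoothly on $\nu$, from a neighbourhood of our solution
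$$
(a,\psi,\lambda,\beta)\in\cA^2\times\cA^1\times\R^2\quad\text{to}\quad\cA^0\times\cA^0\times\R^2 .
$$
Consider its derivative at $\nu=0$. The operator $a\mapsto s^{-1}\left((s^3a)''+\beta^2s^3a\right)$ is an isomorphism $\cA^2\to\cA^0$, inverted by the first integral in \eqref{eq:N0}. The operator $\psi\mapsto\left(s^2(\psi/s)',\psi(0)\right)$ is an isomorphism from $\cA^1$ onto $\{f\in\cA^0\mid f'(1)=0\}\times\R$. After eliminating $a$ and $\psi$, there remains the Jacobian of $(3r_2/r_1,N'(0))$ with respect to $(\lambda,\beta)$. We have seen that it is triangular with nonzero diagonal entries. The implicit function theorem therefore gives a solution for all small $\nu$. The inequalities $a>0$, $\psi(1)>0$, $\lambda>1$ and $\beta>0$ persist.
\end{proof}

\begin{rem}
The condition $\int_0^1r(z)\cos\beta z\,dz=0$ cannot hold for $\beta=0$. This is where the construction needs $B\neq0$.
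\end{rem}

\subsection{A polytope fibred over a rectangle}

Fix $k\geq3$ and the data of Lemma \ref{lem:ode}. For $\varepsilon>0$, let $\Pi=[0,\varepsilon]\times[-1,1]$, and put
$$
\ell_0=x,\quad\ell_1=1-y,\quad\ell_2=1+y,\quad\ell_3=\lambda-y,\quad\ell_4=\lambda+y .
$$
Let $d_0=k$ and $d_1=\dots=d_4=1$. Denote by $\Sigma_j$ the standard simplex in $\R^{d_j}$ and by $\tau_j$ the function $\tau_{\Sigma_j}$. Define
$$
\Delta=\{(x,y,z_0,\dots,z_4)\mid(x,y)\in\Pi,\ z_j\in\ell_j\Sigma_j\}\subset\R^{k+6}.
$$
This is the product of a standard $(k+1)$-simplex of size $\varepsilon$, in the variables $(x,z_0)$, and the 5-dimensional polytope $\{0\leq z_j\leq\ell_j(y),\ 1\leq j\leq4\}$. A vertex of the second factor has $y=\pm1$. It lies on both facets of the pair with $\ell_j(y)=0$ and on one facet of each other pair, and the five normals form a lattice basis. So $\Delta$ is a Delzant polytope.

Let $B$ be the antisymmetric matrix whose only nonzero entries are $B_{xy}=-B_{yx}=b$. We consider potentials
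\begin{equation}\label{eq:ansatz}
\tau=V(x,y)+\sum_{j=0}^4\ell_j\,\tau_j(t_j),\qquad t_j=z_j/\ell_j .
\end{equation}
The function $\tau_\Delta$ has this form, with $V$ equal to
$$
V_\Delta=(\varepsilon-x)\log(\varepsilon-x)+\sum_j\ell_j\log\ell_j.
$$
We write $W_V$ and $X_V$ for the $2\times2$ matrices associated with $V$ and $b$. For $b=0$, the next lemma is the formula of the generalized Calabi construction \cite{ACGT}.

\begin{lemma}\label{lem:fibre}
In the coordinates $(x,y,t_0,\dots,t_4)$ on $\mathring\Delta$, we have
\begin{equation}\label{eq:block}
W_\tau=W_V\oplus\bigoplus_j\ell_j\Hess\tau_j .
\end{equation}
If $W_V>0$ and $p=x^kr(y)$, then
\begin{equation}\label{eq:reduced}
u_{GK}(\tau)=-\frac1p\sum_{i,j\in\{x,y\}}\partial_i\partial_j\left(p\,(X_V)_{ij}\right)+\sum_{j=0}^4\frac{d_j(d_j+1)}{\ell_j}.
\end{equation}
\end{lemma}

\begin{proof}
Since $\ell_j$ is affine, the Hessian of $\ell_j\tau_j(z_j/\ell_j)$ is $\ell_j\Hess\tau_j(dt_j,dt_j)$. This gives \eqref{eq:block}. The change of coordinates is affine in $(x,y)$ for fixed $t$, and affine in $t$ for fixed $(x,y)$. Hence, for $f$ compactly supported in $\mathring\Delta$,
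$$
\langle X_\tau,\Hess f\rangle=\langle X_V,\Hess_{x,y}f\rangle+\sum_j\ell_j^{-1}\left\langle(\Hess\tau_j)^{-1},\Hess_{t_j}f\right\rangle .
$$
We integrate by parts against the Lebesgue measure, which is $p\,dx\,dy\,dt$. On the standard $d$-simplex, the inverse Hessian of $\tau_j$ is $(t^a\delta^{ab}-t^at^b)$, whose double divergence is $-d(d+1)$. This gives \eqref{eq:reduced}.
\end{proof}

\subsection{The singular solution}

For $j=1,2$, put $\sigma_j=\ell_j+\alpha x$, and define
\begin{gather*}
V_0=\kappa x\log x+\sum_{j=1,2}\left(\ell_j\log\ell_j-\sigma_j\log\sigma_j\right)+xg_1(y),\\
V=V_0+(\varepsilon-x)\log(\varepsilon-x).
\end{gather*}
From now on $\tau$ is given by \eqref{eq:ansatz} with this $V$. It is continuous on $\Delta$. We record the behaviour of $V$ along the edge $x=0$. The same formulas hold for $V_0$.

Near a point $(0,y)$ with $|y|<1$, we have
\begin{equation}\label{eq:edge}
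V=\mathrm{const}+\kappa x\log x+x\left(g(y)+\mathrm{const}\right)+x^2\cdot(\text{smooth}).
\end{equation}
So $\det W_V$ is smooth there, and equals $D(y)$ for $x=0$.

Near the corner $(0,1)$, use the coordinates $x$ and $s=\ell_1$, and write $\sigma=s+\alpha x$. The corner $(0,-1)$ is treated in the same way. We have
$$
V=\kappa x\log x+s\log s-\sigma\log\sigma+R,
$$
where $R$ is smooth and constant on $x=0$, so that $R_{ss}/x$ is smooth. The Hessian of $V-R$ is
$$
\begin{pmatrix}\kappa/x-\alpha^2/\sigma&-\alpha/\sigma\\-\alpha/\sigma&\alpha x/(s\sigma)\end{pmatrix},\quad\text{with determinant}\quad\frac{\alpha(\kappa-\alpha)}{s\sigma}.
$$
Expanding the determinant of $\Hess V$, we see that the four functions
\begin{equation}\label{eq:corner}
x\sigma V_{xx},\qquad\sigma V_{xs},\qquad\frac{s\sigma}xV_{ss},\qquad s\sigma\det W_V
\end{equation}
are smooth up to the corner. The last one equals $\alpha(\kappa-\alpha)>0$ there.

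\begin{lemma}\label{lem:adm}
If $\varepsilon$ is small, then $\tau$ is admissible at every point of $\Delta$ with $x>0$.
\end{lemma}

\begin{proof}
The function $V_0$ does not depend on $\varepsilon$. We have just seen that $\ell_1\ell_2\sigma_1\sigma_2\det W_{V_0}$ is smooth near the closed edge $x=0$, and it is positive on that edge by Lemma \ref{lem:ode}(i). So it is positive on $\Pi$ if $\varepsilon$ is small. One of $\ell_1,\ell_2$ is at least 1, so for small $\varepsilon$ we also have
$$
x\,\partial_x^2V_0=\kappa-\frac{\alpha^2x}{\sigma_1}-\frac{\alpha^2x}{\sigma_2}\geq\kappa-\alpha-\alpha^2x>0 .
$$
Thus $W_{V_0}>0$ for $0<x\leq\varepsilon$ and $|y|<1$, and $V_0$ is strictly convex along the sides $y=\pm1$. It follows that $V$ is admissible, as a potential on $\Pi$, at all points with $x>0$.

By Lemma \ref{lem:local}, $W_V\geq c\Hess V_\Delta$ near each such point. By \eqref{eq:block}, $W_\tau\geq c\Hess\tau_\Delta$ near the points of $\Delta$ lying above it. Since $\tau-\tau_\Delta=V-V_\Delta$ is smooth there, Lemma \ref{lem:local} gives the claim.
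\end{proof}

We fix such an $\varepsilon$ and put $A=u_{GK}(\tau)$. By \eqref{eq:reduced}, $A$ is a function of $(x,y)$.

\begin{lemma}\label{lem:smoothA}
The function $A$ extends smoothly to $\Pi$, hence to $\Delta$.
\end{lemma}

\begin{proof}
By Lemmas \ref{lem:local} and \ref{lem:adm}, $A$ is smooth on $\Pi\cap\{x>0\}$.

Put $w=1/\det W_V$. Then $X_V$ is $w$ times the cofactor matrix of $\Hess V$, so the first term of \eqref{eq:reduced} equals
$$
-\frac1p\left(V_{yy}(pw)_{xx}-2V_{xy}(pw)_{xy}+V_{xx}(pw)_{yy}\right).
$$
Near a point $(0,y)$ with $|y|<1$, we have $pw=x^k\left(n(y)+x\cdot(\text{smooth})\right)$. By \eqref{eq:edge}, the function $xA$ is smooth there, and its value for $x=0$ is
$$
k(k+1)-\frac1r\left(k(k-1)g''n-2kg'n'+\kappa n''\right).
$$
This vanishes by \eqref{eq:ode}, so $A$ is smooth near such points.

Near a corner, $w$ is $s\sigma$ times a smooth function. By \eqref{eq:corner}, the functions
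\begin{equation}\label{eq:Xcorner}
\frac1x(X_V)_{xx},\qquad\frac1s(X_V)_{xs},\qquad\frac xs(X_V)_{ss}
\end{equation}
are smooth; the denominators $\sigma$ have cancelled. Since $p$ is $x^ks$ times a positive smooth function, \eqref{eq:reduced} shows that $xsA$ is smooth up to the corner. It vanishes on the two half-lines $\{s=0,\ x>0\}$ and $\{x=0,\ s>0\}$, along which $A$ is already known to be smooth. It is therefore divisible by $xs$.
\end{proof}

\begin{thm}\label{thm:counter}
For every large $k$, the pair $(\Delta,A)$ constructed above in dimension $m=k+6$ is uniformly K-stable, and \eqref{eq:main} has no solution for the matrix $B$.
\end{thm}

\begin{proof}
We first check that $\tau$ is a weak solution. Near the edge $x=0$, formulas \eqref{eq:edge}, \eqref{eq:corner} and \eqref{eq:Xcorner} give
$$
V_{xx}\leq\frac Kx,\qquad V_{yy}\leq\frac K{1-y^2},\qquad(X_V)_{xx}\leq Kx,\qquad(X_V)_{yy}\leq\frac{K(1-y^2)}x .
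$$
Together with \eqref{eq:block} and Lemma \ref{lem:adm}, this shows that on $\mathring\Delta$
$$
\Hess\tau\leq K\Hess\tau_\Delta,\qquad|X_\tau|\leq K\langle X_\tau,\Hess\tau_\Delta\rangle\leq K'/x .
$$
Since the Lebesgue measure is $x^kr\,dx\,dy\,dt$, condition (W1) holds.

Let $f\in C^\infty(\Delta)$, and let $\zeta$ be a smooth function which equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. By Lemmas \ref{lem:local} and \ref{lem:adm}, identity \eqref{eq:ibp} holds for $\zeta(x/\eta)f$. The terms containing derivatives of $\zeta$ are bounded by
$$
K\eta^{-2}\int_0^{2\eta}x^{k-1}dx=O(\eta^{k-2}).
$$
The face $\{x=0\}$ of $\Delta$ has codimension $k+1$, so it has $d\sigma$-measure zero. Letting $\eta\to0$, we obtain (W2).

By Proposition \ref{prop:weak}(ii), $(\Delta,A)$ is uniformly K-stable. By Proposition \ref{prop:weak}(iii), a solution in $\cS_B(\Delta)$ would differ from $\tau$ by an affine function. But $V(0,y)$ is constant, so $\tau$ is affine on the segment
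$$
x=0,\qquad z_0=0,\qquad z_j=\tfrac12\ell_j(y)\ \ (1\leq j\leq4),\qquad|y|<1 .
$$
This segment lies in the interior of the face $\{x=0\}$, on which every element of $\cS_B(\Delta)$ is strictly convex. Hence there is no solution.
\end{proof}

\end{document}
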